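\documentclass[12pt]{article}
\usepackage{times,amsmath,amssymb}
\renewcommand{\baselinestretch}{1.15}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\vac}{\mathbf 1}
\newcommand{\B}{\mathcal B}
\newcommand{\A}{\mathcal A}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\gr}{\operatorname{gr}}
\newcommand{\Std}{\operatorname{Std}}
\newcommand{\pf}{\noindent{\bf Proof:}\ }
\newcommand{\eop}{\hfill$\square$\medskip}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmn}{Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}
\begin{center}
{\Large\bf A Nearly Minimal Spanning Set for VOA Modules}\\
\vspace{0.5cm}
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
For a $C_2$ co-finite vertex operator algebra we construct one set of
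monomials, defined by difference conditions, that spans every cyclic weak
module. Up to weight $n$ it exceeds a basis of the algebra by a factor at
most linear in $n$, whereas the spanning sets of Gaberdiel--Neitzke, Buhl
and Miyamoto lose a factor $e^{c\sqrt n}$. For simple algebras of CFT type,
a linear bound holds in every nonzero cyclic module.
\end{abstract}

\section{Introduction}

Let $V$ be a vertex operator algebra and let $C_2(V)$ be the span of the
vectors $u_{-2}v$. The hypothesis $\dim V/C_2(V)<\infty$ was introduced by
Zhu \cite{Z} in his proof of modular invariance. Many of its consequences
for modules are proved by exhibiting a spanning set. This is how one shows,
for example, that irreducible weak modules are ordinary \cite{ABD} and that
all weak modules can be graded \cite{M}. The spanning sets in question prove
finiteness, but they are much larger than bases. Our goal is a spanning set
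of the same kind which has almost the right size.

Gaberdiel and Neitzke \cite{GN} took representatives of a basis of
$V/C_2(V)$ and showed that $V$ is spanned by products of their modes in which
no index is repeated. Buhl \cite{Bu} found a version for cyclic weak modules,
with a bounded number of repeats of the nonnegative indices. Miyamoto
\cite{M} removed those repeats, and his statement is the one in current use;
see for instance \cite[Lemma 3.8]{WY}. There are extensions to twisted
modules \cite{Y} and to other ground rings \cite{G}. For $V$ itself, Buhl and
Karaali \cite{BK} made the indices differ by at least $N$, using generators
taken from $V/C_{N+1}(V)$. Actual bases described by difference conditions
are known for particular algebras, where they are tied to identities of
Rogers--Ramanujan type \cite{FF,MP,K}.

In this paper we attach to any $C_2$ co-finite $V$ a set $\B$ of monomials,
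defined by difference conditions, which spans every cyclic weak module. With
the generators used by Buhl and Miyamoto, it is a proper subset of Miyamoto's
set: consecutive indices can occur only when the two generators are in
strictly decreasing order. With the generators of Buhl and Karaali it
satisfies a refinement of their condition, now for modules. The main point is
its size. If $V$ has no negative weights and $b(n)$ counts the members of
$\B$ with negative modes and weight at most $n$, then
$$\dim V_{\le n}\ \le\ b(n)\ \le\ (n+1)\dim V_{\le n}.$$
For every $C_2$ co-finite $V\neq\C\vac$ of CFT type, the corresponding number
for the no repeat condition is eventually at least
$e^{c\sqrt n}\dim V_{\le n}$ with $c>0$. The construction and the bound also
apply to finitely strongly generated algebras which are not $C_2$ co-finite.

The difficulty is that $V$ may have relations which do not come from
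$V/C_2(V)$ \cite{EH}. These involve derivatives of fields, so their
coefficients depend on the indices of the modes. A pattern which can be
eliminated at one place may then be needed at another, as happens for the
Ising model \cite{AEH}. A difference condition has to admit a pattern
everywhere if it is needed anywhere. We show that the total cost of doing so,
over all patterns and all places, is only a linear factor.

The second section fixes notation and states the earlier theorems. The third
section is commutative algebra, and contains the counting argument. In the
fourth section we prove the main theorem. In the last section we compare
$\B$ with the no repeat set, show that it is nearly minimal in each module
of a simple algebra, and discuss sharpness.

\section{Preliminaries}

We work over $\C$ and refer to \cite{FHL} for vertex operator algebras (VOAs)
and their ordinary modules. Thus $V=\bigoplus_n V(n)$, each $V(n)$ is finite
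dimensional, and $V(n)=0$ for $n\ll0$. Put
$V_{\le n}=\bigoplus_{j\le n}V(j)$. We say $V$ is of CFT type if
$V_{\le0}=\C\vac$; this is assumed only where stated. A weak module is a
module for the underlying vertex algebra, with no grading required. On any
weak module,
\begin{align}
[u_m,v_n]&=\sum_{l\ge0}\binom ml(u_lv)_{m+n-l},\label{comm}\\
(u_mv)_n&=\sum_{l\ge0}(-1)^l\binom ml
\bigl(u_{m-l}v_{n+l}-(-1)^mv_{m+n-l}u_l\bigr).\label{iter}
\end{align}
The weight of the mode $v_n$ is $\wt v-n-1$.

\begin{de}
For a weak module $W$ and $n\ge2$, $C_n(W)$ is the span of the vectors
$v_{-n}w$ with $v\in V$, $w\in W$. We call $W$ $C_n$ co-finite if
$\dim W/C_n(W)<\infty$.
\end{de}

The spaces $C_n(W)$ decrease with $n$. The product $u_{-1}v$ makes
$V/C_2(V)$ a commutative associative algebra \cite{Z}. A $C_2$ co-finite VOA
is $C_n$ co-finite for all $n\ge2$ \cite{GN,L}.

Let $X=\{x^1,\dots,x^r\}$ be a finite ordered set of nonzero homogeneous
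vectors, and put $d_i=\wt x^i$.

\begin{de}
A word is a formal product
\begin{equation}\label{word}
u=x^{i_1}_{-n_1}x^{i_2}_{-n_2}\cdots x^{i_k}_{-n_k},\qquad k\ge0,\ n_j\in\Z .
\end{equation}
Its weight is the sum of the weights of its factors. Its content is the
vector $\alpha\in\Z_{\ge0}^r$ in which $\alpha_i$ counts the $j$ with
$i_j=i$. The position of $x^i_{-n}$ is $r(n-1)+i$. A monomial is a word whose
positions weakly decrease from left to right. In particular
$n_1\ge\cdots\ge n_k$ in a monomial.
\end{de}

\begin{de}\label{diffdef}
A set $\B$ of monomials is defined by difference conditions if it is closed
under deleting factors and under adding one integer to all of the $n_j$. For
$L\ge0$, $\B_L$ is the set of members of $\B$ with all $n_j>-L$, and $b(n)$
is the number of members of $\B_0$ of weight at most $n$.
\end{de}

Equivalently, $\B$ consists of the monomials avoiding a list of patterns,
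where a pattern prescribes some generators and the differences of their
indices. The list may be infinite. The description of spanning sets by
difference conditions is surveyed in \cite{Bu2}.

If $w$ is a vector in a weak module, then $L$ will always denote an integer
$L\ge0$ with $x_mw=0$ for all $x\in X$ and $m\ge L$. We can now state the
three results closest to ours.

\begin{thm}{\rm\cite[Theorem 1]{Bu}}
Let $V$ be $C_2$ co-finite and of CFT type, and let $X\cup\{\vac\}$ represent
a basis of $V/C_2(V)$. There is a constant $Q$ such that a weak module
generated by $w$ is spanned by the vectors $uw$, with $u$ as in
\eqref{word} and $n_1\ge\cdots\ge n_k>-L$, where each positive value occurs
at most once among the $n_j$ and each other value at most $Q-1$ times.
\end{thm}

\begin{thm}{\rm\cite[Lemma 2.4]{M}}\label{miy}
Let $V$ be $C_2$ co-finite with no negative weights, and let $X\cup\{\vac\}$
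span $V$ modulo $C_2(V)$. A weak module generated by $w$ is spanned by the
vectors $uw$ with $n_1>\cdots>n_k$.
\end{thm}

Miyamoto also notes that negative weights down to $-s$ can be allowed if
$C_2(V)$ is replaced by $C_{s+2}(V)$.

\begin{thm}{\rm\cite[Theorem 5.1]{BK}}\label{bk}
Let $V$ have no negative weights, and let $X\cup\{\vac\}$ span $V$ modulo
$C_{N+1}(V)$. Then $V$ is spanned by the vectors $u\vac$ with $n_k>0$ and
$n_j-n_{j+1}\ge N$ for all $j$.
\end{thm}

Our main theorem contains all three statements for finite $X$, and its proof
does not depend on them.

\section{Shifted Relations}

This section treats commuting variables, which will later stand for modes.
Starting from the relations which hold on the vacuum, we form one ideal for
each possible order of pole or zero at the origin. We then count the
monomials which survive in at least one of the quotients.

Let
$$S=\C[\xi^i_n: 1\le i\le r,\ n\in\Z],\qquad
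P=\C[\xi^i_n: 1\le i\le r,\ n\ge0].$$
The variable $\xi^i_n$ has color $i$, degree $n$, position $rn+i$, and content
the $i$th unit vector $e_i$. We identify it with the symbol $x^i_{-1-n}$, so
that monomials of $S$ are the monomials of Section 2. In this section,
homogeneous means homogeneous for both content and degree. We write
$P_\alpha$ for the part of content $\alpha$, and $P_{\alpha,m}$ and
$P_{\alpha,\le m}$ for its finite dimensional parts of degree $m$ and of
degree at most $m$. Put $|\alpha|=\sum_i\alpha_i$. Let $T$ be the automorphism
of $S$ with $T\xi^i_n=\xi^i_{n+1}$.

For distinct monomials write $u\succ u'$ if, at the lowest position where
their exponents differ, $u$ has the smaller exponent. This total order is
preserved by multiplication and by $T$. For monomials of the same content, it
is the lexicographic order on their lists of positions, each list being
written in increasing order.

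\begin{de}
For a homogeneous ideal $K\subseteq P$, $\Std(K)$ is the set of monomials of
$P$ which are not the largest monomial of any nonzero homogeneous element of
$K$.
\end{de}

Gaussian elimination in each $P_{\alpha,m}$ shows that $\Std(K)$ is a basis
of $P/K$. It is closed under deleting factors, and $K\subseteq K'$ implies
$\Std(K')\subseteq\Std(K)$.

If $f\in P$ and $\phi(z)=(\phi^1(z),\dots,\phi^r(z))$ is a tuple of formal
Laurent series, let $f[\phi(z)]$ be the result of substituting
$\frac1{n!}\partial_z^n\phi^i(z)$ for each $\xi^i_n$ in $f$. Put
$\eta^i(z)=\sum_{n\ge0}\xi^i_nz^n$.

\begin{de}
Let $I\subsetneq P$ be a homogeneous ideal. For $a\in\Z$, let
$I^{(a)}\subseteq P$ be the ideal generated by the coefficients of all the
series $f[z^a\eta(z)]$ with $f\in I$. Put
$$\B_0(I)=\bigcup_{a\in\Z}\Std(I^{(a)}).$$
\end{de}

If $f\in P_{\alpha,j}$, the coefficient of $z^{a|\alpha|+m-j}$ in
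$f[z^a\eta(z)]$ lies in $P_{\alpha,m}$. So the ideals $I^{(a)}$ are
homogeneous, as the definition requires.

\begin{lem}\label{shift}
For a monomial $u$ of $P$, $Tu\in\Std(I^{(a)})$ if and only if
$u\in\Std(I^{(a+1)})$.
\end{lem}

\pf Let $\pi:P\to P$ be the homomorphism sending $\xi^i_0$ to $0$ and
$\xi^i_n$ to $\xi^i_{n-1}$ for $n\ge1$. It is onto and sends $\eta(z)$ to
$z\eta(z)$. Hence $\pi(I^{(a)})=I^{(a+1)}$.

If a homogeneous $g\in I^{(a)}$ has largest monomial $Tu$, then
$\pi(g)\in I^{(a+1)}$ has largest monomial $u$. Conversely, let
$h\in I^{(a+1)}\cap P_{\alpha,m}$ have largest monomial $u$. Then $h=\pi(g)$
for some $g\in I^{(a)}\cap P_{\alpha,m+|\alpha|}$. Every monomial of $g-Th$
contains a variable of degree zero, and so is smaller than $Tu$. Thus $Tu$
is the largest monomial of $g$. \eop

It follows that $u\in\B_0(I)$ if and only if $Tu\in\B_0(I)$. Let $\B(I)$ be
the set of monomials $u$ of $S$ with $T^au\in\B_0(I)$ for all large $a$. Then
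$\B(I)$ is defined by difference conditions, and $\B(I)\cap P=\B_0(I)$.

The next proposition is the key step. As in the work of Feigin and Stoyanovsky
\cite{FS}, we view the dual of $P_\alpha$ as a space of partially symmetric
functions. We then expand these functions at $(1,\dots,1)$ instead of at the
origin. There the factor $z^a$ is invertible, and each of its Taylor
coefficients is a polynomial in $a$.

\begin{prop}\label{count}
The number of monomials in $\B_0(I)$ of content $\alpha$ and degree at most
$m$ is at most
$$\sum_{p=0}^m\dim(P/I)_{\alpha,\le m-p}.$$
\end{prop}

\pf The case $\alpha=0$ is clear. Let $k=|\alpha|\ge1$, and fix a list of
colors $i_1,\dots,i_k$ in which $i$ occurs $\alpha_i$ times. Let
$\Lambda\subseteq\C[[z_1,\dots,z_k]]$ be the algebra of series invariant under
the permutations which preserve this list. For $F\in\Lambda$ define
$$\langle\xi^{i_1}_{n_1}\cdots\xi^{i_k}_{n_k},F\rangle
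=\mbox{the coefficient of }z_1^{n_1}\cdots z_k^{n_k}\mbox{ in }F.$$
This identifies the homogeneous polynomials of degree $j$ in $\Lambda$ with
the dual of $P_{\alpha,j}$. Let $H_j$ be the space of those which annihilate
$I\cap P_{\alpha,j}$, so that $\dim H_j=\dim(P/I)_{\alpha,j}$. Let $U_a$ be the
space of polynomials in $\Lambda$ of degree at most $m$ which annihilate
$I^{(a)}\cap P_{\alpha,\le m}$. Since $I^{(a)}$ is homogeneous, they
annihilate all of $I^{(a)}\cap P_\alpha$.

Put $J=\bigcap_aI^{(a)}$. Then $\B_0(I)\subseteq\Std(J)$, so the number to be
estimated is at most
\begin{equation}\label{sumU}
\dim(P/J)_{\alpha,\le m}=\dim\sum_{a\in\Z}U_a .
\end{equation}

Let $\ell=\sum_{j=1}^k\log(1+z_j)\in\Lambda$. For a polynomial
$F=\sum_{\mathbf l}F_{\mathbf l}z_1^{l_1}\cdots z_k^{l_k}$ in $\Lambda$, put
$\widehat F=F(1+z_1,\dots,1+z_k)$. For every $f\in P_\alpha$ we have
\begin{equation}\label{taylor}
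\bigl\langle f[z^a\eta(z)],F\bigr\rangle\Big|_{z=1}
=\bigl\langle f,\ e^{a\ell}\widehat F\bigr\rangle .
\end{equation}
The pairing on the left is taken coefficient by coefficient, and is a Laurent
polynomial in $z$. To verify \eqref{taylor}, take
$f=\xi^{i_1}_{n_1}\cdots\xi^{i_k}_{n_k}$. Both sides are then
$\sum_{\mathbf l}F_{\mathbf l}\prod_j\binom{l_j+a}{n_j}$.

Now let $F\in U_a$ and $G=e^{a\ell}\widehat F$. The left side of
\eqref{taylor} vanishes for $f\in I\cap P_\alpha$. Hence the part $G_j$ of $G$
of degree $j$ lies in $H_j$, for every $j$. Write $[\ \cdot\ ]_{\le m}$ for
truncation to degree at most $m$. Since $\widehat F$ has degree at most $m$
and $\ell$ has no constant term,
$$\widehat F=[e^{-a\ell}G]_{\le m}
=\sum_{p+j\le m}\frac{(-a)^p}{p!}\,[\ell^pG_j]_{\le m}
\ \in\ \sum_{p+j\le m}[\ell^pH_j]_{\le m}.$$
The space on the right does not depend on $a$. Neither does the injective
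linear map $F\mapsto\widehat F$. Therefore \eqref{sumU} is at most
$\sum_{p+j\le m}\dim H_j$, which is the stated bound. \eop

We finish the section with two families of patterns that $\B(I)$ avoids. These
are leading term computations of a kind going back to Levi \cite{Le}; compare
\cite{MP,EH}. The relations in the first lemma are those behind the
straightening identities of \cite{BK}. The intervals in the second occur in
Primc's bases for type $A$ \cite{P}.

\begin{lem}\label{pairs}
Let $N\ge1$, and suppose $\xi^i_l\xi^j_0\in I$ for all $i,j$ and $0\le l<N$.
If $\xi^i_n\xi^j_{n'}\in\B(I)$ with $n\ge n'$, then $n-n'\ge N$. If
$n-n'=N$, then $i\ge j$, and $i>j$ when $N$ is odd.
\end{lem}

\pf After a shift we may assume that the monomial lies in some
$\Std(I^{(a)})$. Put $m=n+n'$ and $D=n-n'$. The polynomials $\binom{t+a}l$ in
$t$, with $0\le l<N$, span the polynomials of degree less than $N$. Hence
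\begin{equation}\label{quad}
\sum_{t=0}^mg(t)\,\xi^i_t\xi^j_{m-t}\in I^{(a)}\qquad\mbox{whenever }\deg g<N.
\end{equation}
Of two monomials in this sum, the one with the smaller value of $|2t-m|$ is
larger. If these values agree, the larger monomial is the one whose factor of
lower degree has the larger color.

Suppose $i\neq j$. The monomials in \eqref{quad} are distinct. For $s\le N$
we can choose $g$ to vanish exactly at the values of $t$ belonging to the
$s-1$ largest. So none of the $N$ largest is in $\Std(I^{(a)})$. Our monomial
is the largest if $D=0$. For $D\ge1$ it is the $D$th largest if $i<j$, and the
$(D+1)$st largest if $i>j$. Thus $D>N$ if $i<j$, and $D\ge N$ if $i>j$.

Suppose $i=j$. Our monomial is now the $(\lfloor D/2\rfloor+1)$st largest of
the distinct monomials in \eqref{quad}. Apply the same argument with
$g(t)=h((2t-m)^2)$ and $\deg h\le\lfloor(N-1)/2\rfloor$. It gives
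$\lfloor D/2\rfloor>\lfloor(N-1)/2\rfloor$. So $D\ge N$, and $D>N$ if $N$ is
odd. \eop

\begin{lem}\label{windows}
Suppose $\prod_i(\xi^i_0)^{\alpha_i}\in I$. Then $\B(I)$ contains no monomial
of content $\alpha$ all of whose positions lie in an interval $[p,p+r]$.
\end{lem}

\pf Let $u$ have content $\alpha$ and positions in $[p,p+r]$. After a shift,
$u\in P$. Let $n$ be the least degree of a factor of $u$, and let
$i_1\le\cdots\le i_k$ be the colors of its factors. All factors have degree
$n$ or $n+1$, and no color in degree $n+1$ exceeds a color in degree $n$. So
$$u=\xi^{i_1}_{n+1}\cdots\xi^{i_j}_{n+1}\,
\xi^{i_{j+1}}_n\cdots\xi^{i_k}_n\qquad\mbox{for some }0\le j<k.$$
The coefficient of $z^{kn+j}$ in $\prod_i\eta^i(z)^{\alpha_i}$ belongs to
every $I^{(a)}$, and $u$ occurs in it with a positive coefficient. It is
enough to show that $u$ is the largest monomial of $P_{\alpha,kn+j}$.

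Let $u'$ be another one. If $u'$ has a factor of degree less than $n$, then
$u\succ u'$. Otherwise at most $j$ factors of $u'$ have degree more than $n$.
For $t\le k-j$, the $t$th lowest position of $u'$ is then at most
$rn+i_{j+t}$, which is the $t$th lowest position of $u$. If one of these
inequalities is strict, then $u\succ u'$. If none is, then $u'\ne u$ forces
$u'$ to have a further factor of degree $n$, and again $u\succ u'$. \eop

\section{A Nearly Minimal Spanning Set}

We return to the VOA $V$. Fix $N\ge1$ such that $V(n)=0$ for $n\le-N$. If $V$
has no negative weights, any $N\ge1$ will do. We assume that the finite set
$X$ satisfies one of the following.
\begin{itemize}
\item[(A)] $X\cup\{\vac\}$ spans $V$ modulo $C_{N+1}(V)$.
\item[(B)] $N=1$, and the image of $X$ generates the unital algebra
$V/C_2(V)$.
\end{itemize}
A set satisfying (A) exists whenever $V$ is $C_2$ co-finite.

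For a content $\alpha$ put $\delta(\alpha)=\sum_i\alpha_i(d_i+N-1)\ge0$. Order
contents first by $\delta(\alpha)$, then by $|\alpha|$, and then
lexicographically. This is a well-ordering which is compatible with addition.

\begin{de}
Let $W$ be a weak module generated by $w$. Then $W^{\le\alpha}$ is the span of
the vectors $uw$ with $u$ a word of content at most $\alpha$, and
$W^{<\alpha}$ is defined likewise. For $W=V$ we take $w=\vac$.
\end{de}

The function $\delta$ is the filtration degree of \cite{BK}, and for $N=1$
that of \cite{GN,Bu}. We refine it to a total order so that all relations
become homogeneous in content. The next two lemmas are the usual properties of
such filtrations.

\begin{lem}\label{modes}
If $v\in V^{\le\alpha}$, then $v_mW^{\le\beta}\subseteq W^{\le\alpha+\beta}$
for all $m$ and $\beta$.
\end{lem}

\pf It suffices to take $v=u\vac$ with $u$ a word. The claim is clear for the
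empty word, and follows from \eqref{iter} by induction on the length of $u$.
\eop

\begin{lem}\label{gen}
Every vector of $V(m)$ is a combination of vectors $u\vac$, where $u$ is a word
whose content has $\delta\le m+N-1$. For vectors of $V(m)\cap C_{N+1}(V)$ one
can require $\delta\le m+N-2$.
\end{lem}

\pf We use induction on $m$, starting from $V(m)=0$ for $m\le-N$. The space
$V(m)\cap C_{N+1}(V)$ is spanned by vectors $v_{-N-1}v'$ with
$\wt v+\wt v'+N=m$. Both weights are at least $1-N$, so both are less than
$m$. By induction and Lemma \ref{modes}, such a vector needs only words with
$$\delta\le(\wt v+N-1)+(\wt v'+N-1)=m+N-2 .$$
It remains to span $V(m)$ modulo $C_{N+1}(V)$. In case (A) we use vectors
$x^i_{-1}\vac$ with $d_i=m$, and $\vac$ if $m=0$. In case (B) we use vectors
$x^{i_1}_{-1}\cdots x^{i_k}_{-1}\vac$ of weight $m$. All of these have
$\delta\le m+N-1$. \eop

\begin{thmn}\label{main}
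Let $V$ be a $C_2$ co-finite vertex operator algebra, let $N\ge1$ be such that
$V(n)=0$ for $n\le-N$, and let $X=\{x^1,\dots,x^r\}$ together with $\vac$ span
$V$ modulo $C_{N+1}(V)$. There is a set $\B$ of monomials, defined by
difference conditions and depending only on $V$, $N$ and $X$, with the
following properties.
\begin{enumerate}
\item[(1)] Every weak module $W$ generated by a vector $w$ is spanned by the
vectors $uw$ with $u\in\B_L$.
\item[(2)] If $x^{i_1}_{-n_1}\cdots x^{i_k}_{-n_k}\in\B$, then
$n_j-n_{j+1}\ge N$ for all $j$. When $n_j-n_{j+1}=N$ we have $i_j\ge i_{j+1}$,
and $i_j>i_{j+1}$ if $N$ is odd.
\item[(3)] For all $n$,
$$\dim V_{\le n}\ \le\ b(n)\ \le\ \sum_{j\le n}\dim V_{\le j}.$$
In particular $b(n)\le(n+1)\dim V_{\le n}$ for $n\ge0$ if $V$ has no negative
weights.
\end{enumerate}
\end{thmn}

For $N=1$ the generators are those of \cite{Bu} and \cite{M}. Condition (2)
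then says that two neighboring factors satisfy
$$n_j-n_{j+1}\ge2,\qquad\mbox{or}\qquad
n_j-n_{j+1}=1\ \mbox{ and }\ i_j>i_{j+1},$$
whatever the signs of the indices. In general $\B$ obeys further difference
conditions, which depend on $V$. Part (3) says that there are enough of them
to bring $\B$ within a linear factor of a basis.

The same proof gives a version for smaller generating sets, in which $V$ need
not be $C_2$ co-finite. It sharpens the ordered spanning sets of \cite{KL} and
\cite{Bu2}. In case (B), let $\bar x^\alpha$ be the product
$\prod_i(x^i+C_2(V))^{\alpha_i}$. Let $\Delta$ be the set of $\alpha$ for which
$\bar x^\alpha$ is not a combination of the $\bar x^\beta$ with
$\beta<\alpha$. So $\Delta$ indexes a basis of $V/C_2(V)$.

\begin{thmn}\label{second}
Let $V$ be a vertex operator algebra with no negative weights, and suppose the
image of $X=\{x^1,\dots,x^r\}$ generates the unital algebra $V/C_2(V)$. There
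is a set $\B$, defined by difference conditions, which satisfies (1) and (3) of
Theorem \ref{main} and also the following.
\begin{enumerate}
\item[(2$'$)] For $u\in\B$ and $p\in\Z$, the factors of $u$ with positions in
$[p,p+r]$ form a word whose content lies in $\Delta$.
\end{enumerate}
\end{thmn}

\noindent{\bf Proof of Theorems \ref{main} and \ref{second}:} We first pass to
graded modules, on which the modes commute. Next we carry the relations of $V$
over to an arbitrary module. Finally we apply the results of Section 3.

\medskip\noindent{\bf Part I: The Graded Module}

By Lemmas \ref{modes} and \ref{gen}, the union of the $W^{\le\alpha}$ is a
submodule. It contains $w$, so it is $W$. Put
$\gr W=\bigoplus_\alpha W^{\le\alpha}/W^{<\alpha}$, and let $\bar w$ be the
class of $w$ in content $0$. Each mode $x^i_m$ induces an operator on $\gr W$
which raises content by $e_i$.

For $l\ge0$ the vector $x^i_lx^j$ has weight at most $d_i+d_j-1$. By Lemma
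\ref{gen} it needs only words with
$$\delta\le d_i+d_j+N-2<\delta(e_i+e_j).$$
By \eqref{comm} and Lemma \ref{modes}, the induced operators commute. So
$\gr W$ is an $S$-module generated by $\bar w$, with $\xi^i_n$ acting as
$x^i_{-1-n}$. For $n<-L$ the variable $\xi^i_n$ kills $\bar w$, and hence all
of $\gr W$.

For $W=V$ we may take $L=0$. Thus $\gr V=P/I$ for a proper ideal $I$, which is
graded by content. The spaces $V^{\le\alpha}$ are graded by weight, and a
monomial of $P_{\alpha,m}$ has weight $d\cdot\alpha+m$, where
$d\cdot\alpha=\sum_id_i\alpha_i$. So $I$ is graded by degree as well, and
\begin{equation}\label{dims}
\dim V_{\le n}=\sum_\alpha\dim(P/I)_{\alpha,\le n-d\cdot\alpha}.
\end{equation}
We define $\B=\B(I)$. By Lemma \ref{shift}, it is defined by difference
conditions.

\medskip\noindent{\bf Part II: Relations in a Module}

Put $\xi^i(z)=\sum_{n\ge-L}\xi^i_nz^n$. This is the series induced on $\gr W$
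by $Y(x^i,z)$. For $n\ge0$, formula \eqref{iter} says
$$Y(x^i_{-1-n}v,z)
=\Bigl(\tfrac1{n!}\partial_z^nY(x^i,z)\Bigr)_{+}Y(v,z)
+Y(v,z)\Bigl(\tfrac1{n!}\partial_z^nY(x^i,z)\Bigr)_{-},$$
where $+$ and $-$ select the nonnegative and the negative powers of $z$. Let
$u\in P_\alpha$ be a monomial. By induction on its length, the series of
operators raising content by $\alpha$ which $Y(u\vac,z)$ induces on $\gr W$ is
$u[\xi(z)]$.

Now let $f=\sum_uc_uu\in I\cap P_\alpha$. By the definition of $I$, the vector
$v=\sum_uc_uu\vac$ lies in $V^{<\alpha}$. By Lemma \ref{modes} the coefficients
of $Y(v,z)w$ lie in $W^{<\alpha}$. Therefore $f[\xi(z)]\bar w=0$. Since
$\xi(z)=T^{-L}(z^{-L}\eta(z))$, we conclude that
\begin{equation}\label{kill}
T^{-L}\bigl(I^{(-L)}\bigr)\,\bar w=0 .
\end{equation}

\medskip\noindent{\bf Part III: Spanning, Differences and Size}

We have $\gr W=T^{-L}(P)\bar w$. By \eqref{kill}, it is spanned by the vectors
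$u\bar w$ with $u\in T^{-L}\Std(I^{(-L)})$, and these monomials lie in $\B_L$.
So each $W^{\le\alpha}$ is spanned by $W^{<\alpha}$ and vectors $uw$ with
$u\in\B_L$. Induction over the well-ordered set of contents proves (1).

The first inequality of (3) is (1) for $W=V$. Proposition \ref{count} and
\eqref{dims} give the second:
$$b(n)\le\sum_\alpha\sum_{p\ge0}\dim(P/I)_{\alpha,\le n-d\cdot\alpha-p}
=\sum_{p\ge0}\dim V_{\le n-p}.$$

To prove (2), assume (A) and let $0\le l<N$. The vector $x^i_{-1-l}x^j$ has
weight $m=d_i+d_j+l$, and $m+N-1\le\delta(e_i+e_j)$. Write it as a combination
of members of $X\cup\{\vac\}$ of weight $m$ plus a vector of
$V(m)\cap C_{N+1}(V)$. The first summand involves words of length at most one
with $\delta\le\delta(e_i+e_j)$. By Lemma \ref{gen} the second involves words
with $\delta<\delta(e_i+e_j)$. Hence $x^i_{-1-l}x^j\in V^{<e_i+e_j}$, that is,
$\xi^i_l\xi^j_0\in I$. Since $\B$ is closed under deleting factors, Lemma
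\ref{pairs} applies to each pair of neighboring factors, and gives (2).

To prove (2$'$), assume (B) and let $\alpha\notin\Delta$. Write $u_\beta$ for
the monomial $\prod_i(\xi^i_0)^{\beta_i}$. There is a relation
$$u_\alpha\vac-\sum_{\beta<\alpha}c_\beta u_\beta\vac\in C_2(V),$$
and we may keep only its terms of weight $d\cdot\alpha=\delta(\alpha)$. By
Lemma \ref{gen}, vectors of $C_2(V)$ of that weight lie in $V^{<\alpha}$. So
$u_\alpha\in I$, and Lemma \ref{windows} gives (2$'$). \eop

\section{Additional Results}

In the numbered lemma and corollaries of this section, $V$ is $C_2$ co-finite
and of CFT type. We first measure the gain over Theorem \ref{miy}.

\begin{cor}\label{gain}
Suppose $V\ne\C\vac$. Take $N=1$ and let $X\cup\{\vac\}$ represent a basis of
$V/C_2(V)$. Let $\mu(n)$ be the number of monomials of weight at most $n$ with
$n_1>\cdots>n_k>0$. There is $c>0$ such that, for all large $n$,
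$$\mu(n)\ \ge\ e^{c\sqrt n}\,b(n)\ \ge\ e^{c\sqrt n}\dim V_{\le n}.$$
\end{cor}

\pf Here $r\ge1$. The no repeat monomials have generating function
$\prod_{l\ge0}(1+q^l\sum_iq^{d_i})$. At $q=e^{-t}$ with $t\to0^+$, its
logarithm is asymptotic to $\gamma_1/t$, where
$$\gamma_1=\int_0^\infty\log(1+re^{-y})\,dy .$$
The Tauberian theorem of Hardy and Ramanujan \cite{HR} states that if
$a_n\ge0$ and $\log\sum a_ne^{-nt}\sim\gamma/t$ with $\gamma>0$, then
$\log(a_0+\cdots+a_n)\sim2\sqrt{\gamma n}$. So
$\log\mu(n)\sim2\sqrt{\gamma_1n}$.

By (2), a monomial of $\B_0$ has in the two degrees $2l$ and $2l+1$ either no
factor, one of $2r$ single factors, or one of $\binom r2$ pairs. For $0<q<1$
the generating function of $\B_0$ is therefore at most
$\prod_{l\ge0}(1+2rq^{2l}+\binom r2q^{4l})$. The logarithm of this product is
asymptotic to $\gamma_2/t$, where
$$\gamma_2=\frac12\int_0^\infty
\log\Bigl(1+2re^{-y}+\binom r2e^{-2y}\Bigr)dy .$$
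Since $\binom r2<r^2$, we have $\gamma_2<\gamma_1$. Finally $b(n)$ is at most
$e^{nt}$ times the product. Taking $t=\sqrt{\gamma_2/n}$ gives
$\log b(n)\le(2\sqrt{\gamma_2}+o(1))\sqrt n$. \eop

Part (3) of Theorem \ref{main} compares $\B$ with $V$. To compare it with
another module, we need to know that the module is not much smaller than $V$.
The next lemma is a form of the estimate for fusion products due to Nahm
\cite{N} and to Gaberdiel and Kausch \cite{GK}. The idea is theirs, and we
include a proof of the form we need.

\begin{lem}\label{nahm}
Let $V$ be simple, and let $M=\bigoplus_{p\ge0}M(p)$ be an irreducible
ordinary module with $M(0)\ne0$. Put $M_{\le n}=\bigoplus_{p\le n}M(p)$. There
is a constant $C$ with $\dim V_{\le n}\le C\dim M_{\le n}$ for all $n\ge0$.
\end{lem}

\pf Take $N=1$ and a set $X$ as in (A) with all $d_i\ge1$. Let $M'$ be the
contragredient module, which is irreducible, and put $Z=M'\otimes M$. By
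\cite[Section 5]{FHL}, the transpose of $x^i_j$ acts on $M'$ as
\begin{equation}\label{transp}
(x^i_j)^t=(-1)^{d_i}\sum_{l\ge0}\frac1{l!}\,(L(1)^lx^i)_{2d_i-2-j-l}.
\end{equation}

Define $\varphi:V\to Z^*$ by
$\varphi(v)(m'\otimes m)=\langle m',Y(v,1)m\rangle$. For $x\in V$ and a Laurent
polynomial $g=\sum_jg_jz^j$, put
$x\{g\}=\sum_jg_j(x_j^t\otimes1-1\otimes x_j)$. Formula \eqref{comm} gives
\begin{equation}\label{ward}
\varphi(v)\circ x\{g\}=\sum_{l\ge0}\frac{g^{(l)}(1)}{l!}\,\varphi(x_lv).
\end{equation}
Taking for $x$ the Virasoro vector and $g=z-1$, we see that $\ker\varphi$ is
stable under $L(0)$, and so is graded. A homogeneous $v$ lies in $\ker\varphi$
exactly when $Y_M(v,z)=0$. The vectors with $Y_M(v,z)=0$ form a proper ideal of
$V$, so $\varphi$ is injective.

Say that $x^i\{g\}$ has depth $p\ge1$ if $g$ vanishes at $1$ to order at least
$d_i-1+p$. The modes $x^i_l$ which then occur in \eqref{ward} lower weight by
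at least $p$. Let $K\subseteq Z$ be the sum of the images of all products of
such operators whose depths add up to more than $n$. Then $\varphi(V_{\le n})$
annihilates $K$, and so
$$\dim V_{\le n}\le\dim Z/K .$$

Filter $M'$ and $M$ by content, starting from nonzero vectors in $M'(0)$ and
$M(0)$, and give $Z$ the product filtration. Then
$\gr Z=\gr M'\otimes\gr M$. By Lemmas \ref{modes} and \ref{gen}, only the term
$l=0$ of \eqref{transp} contributes to the induced operator raising content by
$e_i$. So $(x^i_j)^t\otimes1$ and $1\otimes x^i_j$ induce commuting operators
$\sigma^i_j$ and $\tau^i_j$ on $\gr Z$. The space $\gr Z$ is a cyclic module
for the commutative algebra $\A$ which they generate, and we identify it with
$\A$. Note that $\sigma^i_j$ raises the grading inherited from
$M'=\bigoplus M'(p)$ by $j-d_i+1$. The operator $x^i\{g\}$ induces
$y^i(g)=\sum_jg_j(\sigma^i_j-\tau^i_j)$. Let $\mathfrak k\subseteq\A$ be the
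ideal generated by products of such elements with total depth more than $n$.
Then $\mathfrak k\subseteq\gr K$, so $\dim Z/K\le\dim\A/\mathfrak k$.

Every $\xi^i_s$ acts nilpotently on the graded module of any cyclic weak
module. Indeed, for $s\ge-L$, \eqref{kill} expresses $(\xi^i_s)^k\bar w$ through
monomials of $\B_L$ with $k$ factors and degree $ks$. By (2), a monomial of
$\B_L$ with $k$ factors has degree at least $\binom k2-kL$, which exceeds $ks$
for large $k$. Hence all $\sigma^i_j$ and $\tau^i_j$ are nilpotent. Moreover
$\sigma^i_j=0$ for $j\ll0$ and $\tau^i_j=0$ for $j\gg0$. So the unital
subalgebra $\A_0$ generated by the $\sigma^i_j$ with $j<d_i$ and the
$\tau^i_j$ with $j\ge0$ is finite dimensional. It does not depend on $n$.

For $p\ge1$ put $y^i_p=y^i((z-1)^{d_i-1+p})$, which has depth $p$. Then
\begin{equation}\label{tri}
y^i_p\ \in\ \sigma^i_{d_i-1+p}+\sum_{1\le p'<p}\C\,\sigma^i_{d_i-1+p'}+\A_0 .
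\end{equation}
So the algebra $\A_1$ generated by $\A_0$ and the $y^i_p$ contains every
$\sigma^i_j$, and contains $y^i(g)$ for every polynomial $g$. For $j<0$, choose
a polynomial $g$ such that $z^j-g$ vanishes at $1$ to order at least $d_i+n$.
Then $\sigma^i_j-\tau^i_j-y^i(g)\in\mathfrak k$. Hence
$\tau^i_j\in\A_1+\mathfrak k$, and $\A=\A_1+\mathfrak k$.

A product $y^{i_1}_{p_1}\cdots y^{i_k}_{p_k}$ lies in $\mathfrak k$ if
$\sum p_s>n$. Otherwise, by \eqref{tri}, it lies in $\A_0E$, where $E$ is the
span of the products of $\sigma$'s which raise the grading by at most $n$.
Under the identification of $\A$ with $\gr Z$, the space $E$ lies in
$(\gr M')_{\le n}$ tensored with the generator of $\gr M$. So
$\dim E\le\dim M_{\le n}$, and the lemma holds with $C=\dim\A_0$. \eop

\begin{cor}\label{every}
Let $V$ be simple, let $\B$ be as in Theorem \ref{main}, and let $W$ be a weak
module generated by $w\ne0$. Let $b_L(n)$ be the number of $u\in\B_L$ of weight
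at most $n$, and let $W_{[n]}$ be the span of the corresponding vectors $uw$.
There is a constant $C$ such that, for all $n\ge0$,
$$\dim W_{[n]}\ \le\ b_L(n)\ \le\ C\,(n+1)\dim W_{[n]}.$$
\end{cor}

\pf Only the second inequality needs proof. A monomial of $\B_L$ is the product
of a monomial of $\B_0$ and a monomial of $\B$ in the modes $x_m$ with
$0\le m<L$. By (2) there are finitely many of the latter. So (3) gives
constants $C_1$ and $c_1\ge0$ with
\begin{equation}\label{upper}
b_L(n)\le C_1(n+1)\dim V_{\le n+c_1}.
\end{equation}

Next, $W_{[n]}$ contains $uw$ for every word $u$ of weight at most $n$. To see
this, make $W\otimes\C[t,t^{-1}]$ a weak module by letting $v_m$ act as
$v_m\otimes t^{\wt v-m-1}$. Apply (1) to the submodule generated by
$w\otimes1$, and compare powers of $t$.

The cyclic module $W$ has an irreducible quotient $M$. Irreducible weak modules
of a $C_2$ co-finite VOA of CFT type are ordinary \cite{ABD}, so Lemma
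\ref{nahm} applies to $M$. A nonzero $m_0\in M(0)$ is the image of a vector in
some $W_{[c_2]}$ with $c_2\ge0$, and $M(p)$ is spanned by words of weight $p$
applied to $m_0$. So the image of $W_{[n]}$ contains $M_{\le n-c_2}$, and
\begin{equation}\label{lower}
\dim V_{\le n-c_2}\le C_2\dim W_{[n]}\qquad(n\ge c_2).
\end{equation}

Finally, choose $r'$ vectors $x$ of positive weight which with $\vac$ span $V$
modulo $C_2(V)$. By (1), for $n\ge0$ the space $V(n+1)$ is spanned by vectors
$x_{-p}v$ with $p\ge1$ and $v\in V_{\le n}$ homogeneous. Here $p$ is determined
by $x$ and $\wt v$. So $\dim V_{\le n+1}\le(r'+1)\dim V_{\le n}$. Using this
$c_1+c_2$ times, we obtain the claim for $n\ge c_2$ from \eqref{upper} and
\eqref{lower}. The remaining values of $n$ are covered by enlarging $C$, since
$w\in W_{[0]}$. \eop

The explicit condition (2) also makes the $C_n$ co-finiteness of modules,
proved in \cite{Bu}, quantitative.

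\begin{cor}
Let $r=\dim V/C_2(V)-1$, let $X\cup\{\vac\}$ represent a basis of $V/C_2(V)$,
and let $W$ be a weak module generated by $w$. For $n\ge2$,
$$\dim W/C_n(W)\le\sum_{k=0}^{n+L-1}\binom{r(n+L-k)}k .$$
\end{cor}

\pf Take $N=1$. Modulo $C_n(W)$ we only need monomials with all $n_j$ in the
range $-L<n_j<n$. This leaves $r(n+L-1)$ consecutive positions. By (2), the
positions of any two factors differ by at least $r+1$. There are
$\binom{r(n+L-k)}k$ ways to choose $k$ such positions. \eop

We close with some comments on how far the theorems can be improved.

\begin{rem}\rm
Let $V$ be the simple Virasoro VOA of the $(2,2k+1)$ minimal model, $k\ge2$,
and let $X=\{\omega\}$. Then $V/C_2(V)=\C[\omega]/(\omega^k)$. Condition (2$'$)
allows at most $k-1$ factors on two consecutive indices. The monomials in
negative modes with this property form a basis of $V$ \cite{FF}, so $\B_0$ is
exactly this basis. The case $k=2$ shows that for $N=1$ the difference two
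between equal generators in (2) cannot be increased.
\end{rem}

\begin{rem}\rm
In the generality of Theorem \ref{main}, a linear factor in (3) cannot be
avoided. Let $V=\C\vac\oplus\mathfrak m$ be a commutative algebra with
$\mathfrak m^2=0$, regarded as a VOA concentrated in weight zero with
$\omega=0$. Let $X$ be a basis of $\mathfrak m$, with $r$ elements. A spanning
set defined by difference conditions must contain each $x^i_{-1}$, and hence
each $x^i_{-p}$. So $b(n)\ge r(n+1)$, while (3) gives $b(n)\le(r+1)(n+1)$.

This example is degenerate. We do not know whether the linear factor can be
removed when $V$ is simple and of CFT type. Nor do we know when finitely many
patterns are enough to achieve (3). Beyond those in (2) and (2$'$), the
patterns are determined by the ideal $I$, and we have no closed formula for
them.
\end{rem}

\end{document}
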